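\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of zero-noise selection]{On a short proof of zero-noise selection for drifts singular at the initial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

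\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pitcho. For a divergence-free drift in $L^1_{loc}((0,T];BV(\T^d;\R^d))$ satisfying a Prodi--Serrin condition, the SDE with uniformly distributed initial datum has a unique zero-noise limit, and for Depauw's vector field this limit is random from almost every starting point. The proof rests on one comparison: two random paths with uniform marginals which almost solve the ODE and end at the same point are close. It uses neither tightness nor the superposition principle.
\end{abstract}

\maketitle

\section{Introduction}

When an ordinary differential equation has many solutions, one may try to choose among them by adding a small noise and letting it vanish. This note concerns a class of vector fields for which the procedure succeeds. Solutions are understood as follows.

\begin{definition}
A continuous path $\gamma:[0,T]\to\T^d$ is an integral curve of a Borel vector field $b:[0,T]\times\T^d\to\R^d$ if $s\mapsto b(s,\gamma(s))$ is integrable and
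\[
\gamma(t)=\gamma(0)+\int_0^t b(s,\gamma(s))\,ds\qquad\forall t\in[0,T].
\]
\end{definition}

Selection by vanishing noise was studied in dimension one by Bafico and Baldi \cite{BB}. For divergence-free fields in $L^1((0,T);BV)$, the theory of DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb} provides a unique measure-preserving flow, and vanishing noise recovers it; see \cite{BCC} for rates in the Sobolev case. For H\"older fields selection can fail, as shown by Galeati, Giovagnini and Sorella \cite{GGS}.

Depauw \cite{Dep} constructed a bounded, divergence-free field $b_{DP}$ in $L^1_{loc}((0,T];BV)$ for which bounded solutions of the continuity equation are not determined by their initial datum. They are still determined by their final datum. Pitcho \cite{PitRem} and Mescolini, Pitcho and Sorella \cite{MPS} used this backward uniqueness to show that, in this class, mollification and vanishing diffusivity select one solution. Pitcho \cite{PitSel} also showed that bounded fields in this class carry a unique incompressible measure on integral curves, and that this measure is parametrised by the final point; see \cite{PitMar} for an extension to countably many singular times. In \cite{Pit} he proved that this measure is the zero-noise limit. Our purpose is to give a simpler proof of the main theorem of \cite{Pit}.

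\subsection{Notation}
We write $\Leb{d}$ for the Lebesgue measure on $\T^d=\R^d/\Z^d$, and call a random point \emph{uniform} if its law is $\Leb{d}$. The space $\Gamma_T=C([0,T];\T^d)$ carries the bounded complete metric $D(\gamma,\gamma')=\sup_t\dist(\gamma(t),\gamma'(t))$, and $e_t(\gamma)=\gamma(t)$. Norms without a domain are taken over $(0,T)\times\T^d$. A random path $X$ in $\Gamma_T$ is \emph{incompressible} if $X_t$ is uniform for every $t\in[0,T]$. In that case, by Tonelli's theorem,
\begin{equation}\label{eq_occupation}
\E\int_0^T|h(s,X_s)|\,ds=\|h\|_{L^1}\qquad\text{for every Borel function }h.
\end{equation}

\subsection{The SDE}
Let $b$ be a divergence-free Borel vector field such that
\begin{equation}\label{eq_PS}
b\in L^q((0,T);L^p(\T^d;\R^d)),\qquad \frac dp+\frac2q<1,\qquad p,q\in(1,+\infty].
\end{equation}
Then $b\in L^2((0,T)\times\T^d;\R^d)$, because $q>2$ and $p>d$ (if $d=1$, then $b$ does not depend on $x$). By mollification, we fix smooth divergence-free fields $b^n$ on $[0,T]\times\T^d$ with $\|b^n-b\|_{L^2}\to0$.

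Let $W$ be a Brownian motion in $\R^d$ on a filtered probability space $(\Omega,P)$, and let $\nu>0$. By Krylov and R\"ockner \cite{KR} and Fedrizzi and Flandoli \cite{FF}, the equation
\begin{equation}\label{eq_SDE}\tag{SDE}
X^\nu_t=x+\int_0^tb(s,X^\nu_s)\,ds+\nu W_t,\qquad\int_0^T|b(s,X^\nu_s)|^2ds<+\infty\quad\text{a.s.},
\end{equation}
has a unique strong solution for each $x\in\T^d$, with a version continuous in $x$. These results serve only to define $X^\nu$. As in \cite{Pit}, the initial datum is uniform: $X^\nu$ is a random path on $(\Omega\times\T^d,P\otimes\Leb{d})$.

\begin{definition}
A zero-noise flow of $b$ is a probability measure on $\Gamma_T$ which is the narrow limit of the laws of $X^{\nu_n}$ for some sequence $\nu_n\downarrow0$.
\end{definition}

The following standard fact is quoted without proof in \cite{Pit}. We include the argument for completeness.

\begin{proposition}\label{prop_invariance}
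For every $\nu>0$, the random path $X^\nu$ is incompressible.
\end{proposition}

\begin{proof}
The path $B_t=x+\nu W_t$ is incompressible. For a Borel field $c\in L^2$ we therefore have $\E\int_0^T|c(s,B_s)|^2ds=\|c\|_{L^2}^2$, and we may set
\[
\mathcal E(c)=\exp\Big(\frac1\nu\int_0^Tc(s,B_s)\cdot dW_s-\frac1{2\nu^2}\int_0^T|c(s,B_s)|^2ds\Big).
\]
We use Girsanov's theorem in the form of \cite[Theorem 7.7]{LS}, in dimension $d$: if $X$ solves \eqref{eq_SDE} with drift $c$, and $\int_0^T|c|^2ds$ is almost surely finite along both $X$ and $B$, then $\E\phi(X_t)=\E[\phi(B_t)\mathcal E(c)]$ for $\phi\in C(\T^d)$. For $c=b^n$ the left-hand side equals $\int\phi\,dx$, by Liouville's theorem applied, for each path of $W$, to the field $b^n(s,\cdot+\nu W_s)$. By It\^o's isometry, $\mathcal E(b^n)\to\mathcal E(b)$ almost surely along a subsequence. For $\phi\geq0$, Fatou's lemma then gives $\E\phi(X^\nu_t)\leq\int\phi\,dx$. The same inequality for $\max\phi-\phi$ yields equality.
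\end{proof}

\subsection{Disintegrations}
Let $\mu$ be a probability measure on a Polish space and let $g$ be a Borel map into $\T^d$ with $g_\#\mu=\Leb{d}$. A \emph{disintegration} of $\mu$ with respect to $g$ and $\Leb{d}$ is a Borel family of probability measures $\{\mu_x\}$ such that $\mu=\int\mu_x\,dx$ and $\mu_x(g^{-1}(x))=1$ for a.e.\ $x$. One exists, and any two agree for a.e.\ $x$; see \cite{DM}.

\subsection{Statement of the theorem}
The following is \cite[Theorem 1.5]{Pit}, with the limit described in the form in which we obtain it. The field $b_{DP}$ is recalled in Section~\ref{sec_depauw}.

\begin{theorem}\label{thm_main}
Let $b\in L^1_{loc}((0,T];BV(\T^d;\R^d))$ be a divergence-free Borel vector field satisfying \eqref{eq_PS}. Then $b$ has exactly one zero-noise flow $\eta$. More precisely, there is a Borel family $\{\gamma_y\}_{y\in\T^d}$ in $\Gamma_T$ such that $\gamma_y(T)=y$, almost every $\gamma_y$ is an integral curve of $b$, each map $y\mapsto\gamma_y(t)$ preserves $\Leb{d}$, and
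\begin{equation}\label{eq_main}
\eta=\int_{\T^d}\delta_{\gamma_y}\,dy,\qquad\lim_{\nu\downarrow0}\E\,D\big(X^\nu,\gamma_{X^\nu_T}\big)=0.
\end{equation}
In addition:
\begin{enumerate}
\item every Borel vector field $a$ equal to $b$ $\Leb{d+1}$-a.e.\ has $\eta$ as its only zero-noise flow;
\item there is a Borel family $\{\tilde\nu_x\}$ of probability measures on $\T^d$ such that every disintegration $\{\eta_{0,x}\}$ of $\eta$ with respect to $e_0$ and $\Leb{d}$ satisfies
\[
\eta_{0,x}=\int_{\T^d}\delta_{\gamma_y}\,d\tilde\nu_x(y)\qquad\text{for a.e.\ }x\in\T^d.
\]
If $b=b_{DP}$, then for a.e.\ $x$ the measure $\tilde\nu_x$ is not a Dirac mass.
\end{enumerate}
\end{theorem}

\subsection{The argument and the plan of the paper}
The proof in \cite{Pit} extracts limit points by a fractional Sobolev tightness estimate, shows that they are concentrated on integral curves, and identifies them by truncating $b$ and applying Ambrosio's theorem for measures on paths. Point (ii) is then obtained by time reversal, a sequence of disintegration lemmas, and the superposition principle.

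We compare paths directly instead. By the Hahn--Banach theorem, backward uniqueness provides smooth functions $f$ which are almost constant along $b$ and are almost prescribed at a given time $t>0$. By the chain rule, $f(t,X_t)$ is then close to $f(T,X_T)$ for every incompressible approximate solution $X$. Hence two such solutions with the same endpoint have nearly the same velocity at time $t$. Integrating in $t$ shows that they are uniformly close on all of $[0,T]$, so the singular time needs no separate treatment. Applied to smooth flows, this comparison constructs $\gamma_y$. Applied to $X^\nu$, it gives \eqref{eq_main}, and the representation in (ii) follows at once.

The only result on rough transport that we use is Ambrosio's uniqueness theorem for bounded solutions, on intervals where the $BV$ norm is integrable. The proof in \cite{Pit} relies on it too, through its Lagrangian consequence. The idea of working from the final time comes from \cite{PitRem,PitSel,MPS}. The duality between uniqueness and smooth approximation in Lemma~\ref{lem_density} is an $L^1$ version of an observation of Bouchut and Crippa \cite{BC}. Treating additive noise path by path is also standard; see the references in \cite[Section 1.2]{GGS}. The use of the two chessboard colours for $b_{DP}$ follows \cite{PitSel,Pit}. Our contribution is to organise the proof around Proposition~\ref{prop_comparison}.

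Section~\ref{sec_limit} proves the convergence and point (i). Section~\ref{sec_stoch} proves point (ii).

\section{Existence and uniqueness of the limit}\label{sec_limit}

From now on $b$ satisfies the hypotheses of Theorem~\ref{thm_main}. We write
\[
Lf=\partial_sf+b\cdot\nabla f,\qquad Q_t=(t,T)\times\T^d.
\]

\subsection{Approximate first integrals}
We state Ambrosio's theorem \cite{Amb} with time reversed, so that the datum is prescribed at time $T$. The periodic form is also recorded in \cite[Theorem 2.1]{MPS}.

\begin{theorem}[Ambrosio]\label{thm_ambrosio}
Let $b\in L^1((t,T);BV(\T^d;\R^d))$ be divergence-free. If $\rho\in L^\infty(Q_t)$ satisfies $\int_{Q_t}\rho\,Lf=0$ for all $f\in C^\infty_c((t,T]\times\T^d)$, then $\rho=0$.
\end{theorem}

\begin{lemma}\label{lem_density}
Let $t\in(0,T)$, $\psi\in L^1(\T^d)$ and $\e>0$. There is $f\in C^\infty([t,T]\times\T^d)$ such that
\[
\|f(t,\cdot)-\psi\|_{L^1(\T^d)}+\|Lf\|_{L^1(Q_t)}<\e.
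\]
\end{lemma}

\begin{proof}
It suffices to show that the pairs $(f(t,\cdot),Lf)$ form a dense subspace of $L^1(\T^d)\times L^1(Q_t)$. Suppose that $(\bar\rho,\rho)\in L^\infty(\T^d)\times L^\infty(Q_t)$ annihilates them:
\[
\int_{\T^d}\bar\rho\,f(t,\cdot)+\int_{Q_t}\rho\,Lf=0\qquad\forall f\in C^\infty([t,T]\times\T^d).
\]
Taking $f$ which vanish near time $t$, we get $\rho=0$ from Theorem~\ref{thm_ambrosio}. Then $\bar\rho=0$ as well, and the Hahn--Banach theorem gives the density.
\end{proof}

\subsection{Paths with the same endpoint}
Let $X$ be an incompressible random path. By \eqref{eq_occupation}, $b(s,X_s)$ is almost surely integrable in $s$. Lifting to $\R^d$, we find a unique continuous $\R^d$-valued process $\zeta$ such that
\begin{equation}\label{eq_zeta}
X_t=X_T-\int_t^Tb(s,X_s)\,ds+\zeta_t,\qquad\zeta_T=0.
\end{equation}
We measure the failure of $X$ to solve the ODE by
\[
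\err(X)=\Big(\E\sup_{t\in[0,T]}|\zeta_t|^2\Big)^{1/2}.
\]
Thus $\err(X)=0$ exactly when $X$ is almost surely an integral curve of $b$.

\begin{proposition}\label{prop_comparison}
For each $n$, let $X^n$ and $Y^n$ be incompressible random paths on a common probability space, with $X^n_T=Y^n_T$. If $\err(X^n)+\err(Y^n)\to0$, then $\E\,D(X^n,Y^n)\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} (A fixed positive time) Fix $t\in(0,T)$, $\psi\in L^1(\T^d)$ and $\e>0$, and take $f$ from Lemma~\ref{lem_density}. Let $X$ be any incompressible random path. By \eqref{eq_zeta}, the path $Z=X-\zeta$ is absolutely continuous, with $\dot Z_s=b(s,X_s)$ and $Z_T=X_T$. The chain rule gives
\[
f(T,X_T)-f(t,Z_t)=\int_t^T\big[\partial_sf(s,Z_s)+b(s,X_s)\cdot\nabla f(s,Z_s)\big]\,ds.
\]
Let $K$ be a Lipschitz constant for $f$, $\partial_sf$ and $\nabla f$. Replacing $Z$ by $X$ in this identity, we obtain
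\[
|f(T,X_T)-f(t,X_t)|\leq\int_t^T|Lf(s,X_s)|\,ds+K\sup_s|\zeta_s|\,\Big(1+T+\int_0^T|b(s,X_s)|\,ds\Big).
\]
We take expectations, using \eqref{eq_occupation} and the Cauchy--Schwarz inequality. Since also $\E|f(t,X_t)-\psi(X_t)|=\|f(t,\cdot)-\psi\|_{L^1(\T^d)}$, we find
\[
\E|f(T,X_T)-\psi(X_t)|\leq\e+C\err(X),\qquad C=K\big(1+T+\sqrt T\,\|b\|_{L^2}\big).
\]
Apply this to $X^n$ and to $Y^n$. As $f(T,X^n_T)=f(T,Y^n_T)$ and $\e$ is arbitrary,
\begin{equation}\label{eq_fixed_time}
\lim_{n\to\infty}\E|\psi(X^n_t)-\psi(Y^n_t)|=0.
\end{equation}

\medskip
\textbf{Step 2.} (Integration in time) Subtracting the identities \eqref{eq_zeta} for $X^n$ and $Y^n$ gives
\[
\E\,D(X^n,Y^n)\leq\int_0^T\E|b(t,X^n_t)-b(t,Y^n_t)|\,dt+\err(X^n)+\err(Y^n).
\]
The integrand is at most $2\|b(t,\cdot)\|_{L^1(\T^d)}$. It tends to zero for a.e.\ $t$, by \eqref{eq_fixed_time} with $\psi$ a component of $b(t,\cdot)$. Dominated convergence concludes the proof.
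\end{proof}

\subsection{The zero-noise limit}

\begin{proof}[Proof of Theorem~\ref{thm_main}, except for point (ii)]
\textbf{Step 1.} (The family $\gamma_y$) Let $\gamma^n_y$ be the integral curve of the smooth field $b^n$ with $\gamma^n_y(T)=y$. By Liouville's theorem, $\gamma^n$ is an incompressible random path on $(\T^d,\Leb{d})$. For this path $\zeta_t=\int_t^T(b-b^n)(s,\gamma^n_y(s))\,ds$, so that $\err(\gamma^n)\leq\sqrt T\,\|b-b^n\|_{L^2}\to0$. Proposition~\ref{prop_comparison}, applied to any two subsequences, shows that
\[
\int_{\T^d}D(\gamma^n_y,\gamma^m_y)\,dy\to0\qquad\text{as }n,m\to\infty.
\]
Along a subsequence, $\gamma^n_y$ therefore converges in $\Gamma_T$ for a.e.\ $y$. Call the limit $\gamma_y$, and let $\gamma_y$ be the constant path $y$ where there is no limit. This family is Borel, $\gamma_y(T)=y$, and $\gamma$ is incompressible by dominated convergence. By \eqref{eq_occupation}, for every $m$,
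\[
\big\|b^n(s,\gamma^n_y(s))-b(s,\gamma_y(s))\big\|_{L^1}\leq\|b^n-b^m\|_{L^1}+\big\|b^m(s,\gamma^n_y(s))-b^m(s,\gamma_y(s))\big\|_{L^1}+\|b^m-b\|_{L^1},
\]
where the norms are taken in $(s,y)$. Letting $n\to\infty$ and then $m\to\infty$, we see that the left-hand side tends to zero. Along a further subsequence we may thus pass to the limit, for a.e.\ $y$, in the integral equation of $\gamma^n_y$. So almost every $\gamma_y$ is an integral curve of $b$. Define $\eta=\int\delta_{\gamma_y}dy$.

\medskip
\textbf{Step 2.} (Vanishing noise) By Proposition~\ref{prop_invariance}, $X^\nu$ is incompressible. For this path $\zeta_t=\nu(W_t-W_T)$, so $\err(X^\nu)\to0$ as $\nu\downarrow0$. Since $X^\nu_T$ is uniform, the path $Y^\nu=\gamma_{X^\nu_T}$ has law $\eta$. Hence it is incompressible and $\err(Y^\nu)=0$. Moreover $Y^\nu_T=X^\nu_T$. Proposition~\ref{prop_comparison} now gives \eqref{eq_main}. For every Lipschitz function $F$ on $\Gamma_T$ it follows that
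\[
\Big|\E F(X^\nu)-\int F\,d\eta\Big|\leq\operatorname{Lip}(F)\;\E\,D(X^\nu,Y^\nu)\to0.
\]
The laws of $X^\nu$ thus converge narrowly to $\eta$ as $\nu\downarrow0$, and $\eta$ is the one and only zero-noise flow of $b$.

\medskip
\textbf{Step 3.} (Point (i)) Let $\bar X^\nu$ solve \eqref{eq_SDE} with drift $a$. It is incompressible by Proposition~\ref{prop_invariance} applied to $a$, so \eqref{eq_occupation} gives $\int_0^T|a-b|(s,\bar X^\nu_s)\,ds=0$ almost surely. Hence $\bar X^\nu$ also solves \eqref{eq_SDE} with drift $b$, and Step 2 applies to it.
\end{proof}

\section{Stochasticity of the limit}\label{sec_stoch}

We now prove point (ii) of Theorem~\ref{thm_main}.

\subsection{Conditioning on the initial point}
The map $y\mapsto\gamma_y(0)$ preserves $\Leb{d}$. Let $\{\tilde\nu_x\}$ be a disintegration of $\Leb{d}$ with respect to this map. The probability measures $\int\delta_{\gamma_y}d\tilde\nu_x(y)$ depend on $x$ in a Borel way, they are concentrated on $e_0^{-1}(x)$ for a.e.\ $x$, and their integral in $x$ is $\int\delta_{\gamma_y}dy=\eta$. They therefore form a disintegration of $\eta$ with respect to $e_0$ and $\Leb{d}$, and any other one agrees with them for a.e.\ $x$. This is the representation in (ii).

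\subsection{Depauw's vector field}\label{sec_depauw}
We recall the construction of \cite{Dep} as presented in \cite{DG,Pit}. Lengths and speeds are normalised so that the field is $\Z^2$-periodic and each stage performs a quarter turn. On $\R^2$, let
\[
w(x)=\begin{cases}(0,4x_1)&\text{if }|x_2|<|x_1|<1/2,\\(-4x_2,0)&\text{if }|x_1|<|x_2|<1/2,\\0&\text{otherwise,}\end{cases}
\qquad u(x)=\sum_{z\in\Z^2,\ z_1+z_2\text{ even}}w(x-z).
\]
The field $u$ is bounded, piecewise affine and $2\Z^2$-periodic. It is divergence-free because $w=\nabla^\perp\big(2\min(|x|_\infty,1/2)^2\big)$. With $t_k=2^{-k}T$, set $b_{DP}(0,\cdot)=0$ and
\[
b_{DP}(t,x)=\frac1{2T}\,u(2^{k+1}x)\qquad\text{for }t_{k+1}<t\leq t_k,\quad k\geq0.
\]
This field satisfies the hypotheses of Theorem~\ref{thm_main} with $p=q=+\infty$.

The field $u$ has an explicit flow. For $z_1+z_2$ even and $0<r<1/2$, it moves the contour $\{|x-z|_\infty=r\}$ along itself with speed $4r$, and it fixes all other points. This flow preserves arclength on each contour, hence it preserves area. Its time-$1/2$ map $R$ turns the square $z+(-\frac12,\frac12)^2$ by a right angle if $z_1+z_2$ is even, and fixes it if $z_1+z_2$ is odd.

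Let $\sigma(x)=(-1)^{\lfloor x_1\rfloor+\lfloor x_2\rfloor}$ be the chessboard. For $z\in\Z^2$ and $\xi\in(-\frac12,\frac12)^2$ with $\xi_1\xi_2\neq0$,
\[
\sigma(z+\xi)=(-1)^{z_1+z_2}\sgn(\xi_1\xi_2),\qquad\sigma(2z+2\xi)=\sgn(\xi_1\xi_2).
\]
A quarter turn changes the sign of $\xi_1\xi_2$, so $\sigma(Rx)=-\sigma(2x)$ for a.e.\ $x$. The corresponding flow of $b_{DP}$ from time $t_{k+1}$ to time $t_k$ is $R_k(x)=2^{-k-1}R(2^{k+1}x)$. The functions $\sigma_k(x)=(-1)^k\sigma(2^{k+1}x)$ on $\T^2$ therefore satisfy
\begin{equation}\label{eq_chessboard}
\sigma_k\circ R_k=\sigma_{k+1}\qquad\text{a.e.}
\end{equation}

\subsection{The measures $\tilde\nu_x$ for Depauw's field}
Follow the explicit flows backward from the point $y$ at time $T$. This gives a Lipschitz integral curve of $b_{DP}$, which extends to $t=0$. For uniform $y$ it is an incompressible random path with $\err=0$. By Proposition~\ref{prop_comparison}, applied to constant sequences, it coincides with $\gamma_y$ for a.e.\ $y$. Hence \eqref{eq_chessboard} gives $\sigma_0(y)=\sigma_k(\gamma_y(t_k))$ for all $k$ and a.e.\ $y$. For every $\phi\in C(\T^2)$ we deduce that
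\begin{align*}
\int_{\T^2}\phi(x)\Big(\int_{\T^2}\sigma_0\,d\tilde\nu_x\Big)dx
&=\int_{\T^2}\phi(\gamma_y(0))\,\sigma_0(y)\,dy\\
&=\lim_{k\to\infty}\int_{\T^2}\phi(\gamma_y(t_k))\,\sigma_k(\gamma_y(t_k))\,dy
=\lim_{k\to\infty}\int_{\T^2}\phi\,\sigma_k\,dx=0.
\end{align*}
The last limit vanishes because $\sigma_k$ has mean zero on each dyadic square of side $2^{-k}$. So $\int\sigma_0\,d\tilde\nu_x=0$ for a.e.\ $x$. Since $\sigma_0$ takes only the values $\pm1$, the measure $\tilde\nu_x$ gives mass $1/2$ to each colour, and it is not a Dirac mass. Neither is $\eta_{0,x}$, as $(e_T)_\#\eta_{0,x}=\tilde\nu_x$. The proof of Theorem~\ref{thm_main} is complete. \qed

\end{document}
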